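\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\DeclareMathOperator{\dist}{dist}

\title{Nonconventional random matrix products via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kifer and Sodin studied products of the matrices
$X_n=F(\xi_{q_1(n)},\dots,\xi_{q_\ell(n)})\in SL_d(\R)$, where the $\xi_j$ are i.i.d.
Their theorem says that the singular values of $X_N\cdots X_1$ grow at the same exponential
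rates as if the factors were independent. We give a short proof which does not use the avalanche
principle. After an exponential rescaling, the length of every vector is a convex function of time
along a chain of blocks, and the minimax principle then bounds all singular values from both sides.
The irreducibility assumption is not needed. The argument also applies to uniformly
ergodic Markov chains sampled along arithmetic progressions.
\end{abstract}

\section{Introduction}\label{sec1}

The growth of a product $\Pi_N=X_N\cdots X_1$ of stationary random matrices is described by the
theorems of Furstenberg and Kesten \cite{FK} and of Oseledets \cite{Os}. Kifer and Sodin \cite{KS}
considered the nonconventional sequence $X_n=F(\xi_{q_1(n)},\dots,\xi_{q_\ell(n)})$, the model case
being $q_i(n)=in$. This sequence is not stationary, and distant terms share variables.
Nevertheless, by their theorem, $\frac1N\ln s_i(\Pi_N)$ converges almost surely for each singular
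value $s_i$.

Their proof starts from the observation that a block of length of order $\ln n$ near time $n$
consists of independent matrices. By a large deviation bound, all late blocks therefore have typical
singular values. We keep this observation. The difficulty is to pass from the blocks to their
product. In \cite{KS} this takes separate upper and lower bounds, a reduction to a simple top
exponent, estimates for discarded initial and final segments, and above all the avalanche principle
of Goldstein and Schlag \cite{GS} in the multidimensional form of Duarte and Klein \cite{DK}. That
principle is proved by studying compositions of projective contractions; see \cite{HLS} for an
effective version and \cite{OR,SZ} for other approaches to $2\times2$ matrices.

Here we replace this whole passage by one elementary argument. Let $\lambda$ be any number which is
not a Lyapunov exponent. We show that for \emph{every} vector $v$ the numbers
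$e^{-\lambda n}\|\Pi_nv\|$, read at the endpoints of consecutive late blocks, form a convex sequence.
A convex sequence which rises at its first step rises throughout, and one which falls at its last
step falls throughout. These two facts give the lower and the upper bound.

Three-point inequalities for the norms of solutions are a classical criterion for exponential
dichotomy of linear differential equations; see \cite{MS,Co}. Our argument borrows that idea, and
obtains the inequality directly from the singular values of two matrices and of their product.
We also prove the large deviation bound that we need, so the only result about matrix products
used without proof is the multiplicative ergodic theorem for stationary sequences.

\section{Preliminaries and main results}\label{sec2}

\subsection{I.i.d.\ case}

All norms are Euclidean. For $g\in GL_d(\R)$ let $s_1(g)\ge\dots\ge s_d(g)$ be its singular values,
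and put
\[
D_k(g)=s_1(g)\cdots s_k(g)=\|{\wedge^k}g\|,
\]
with the conventions $D_0=1$, $s_0=\infty$ and $s_{d+1}=0$.

We use the multiplicative ergodic theorem \cite{FK,Os} in the following form. Let $Y_1,Y_2,\dots$ be
a stationary ergodic sequence in $SL_d(\R)$ with $E\ln\|Y_1\|<\infty$, and let $H_n=Y_n\cdots Y_1$.
There are constants $\gamma_1\ge\dots\ge\gamma_d$, the Lyapunov exponents, such that
\begin{equation}\label{exponents}
\tfrac1n\ln s_i(H_n)\to\gamma_i\quad\text{almost surely and in }L^1.
\end{equation}
Moreover, almost surely there is a (random) basis $e_1,\dots,e_d$ of $\R^d$ such that
\begin{equation}\label{basis}
\tfrac1n\ln\|H_nv\|\to\max\{\gamma_i:v_i\ne0\}\quad\text{for all }v=\textstyle\sum_i v_ie_i\ne0.
\end{equation}

Now let $\xi_1,\xi_2,\dots$ be i.i.d., let $F:\R^\ell\to SL_d(\R)$ be Borel, and let
$q_1<\dots<q_\ell$ be strictly increasing maps of the positive integers into themselves. Write
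\[
X_n=F(\xi_{q_1(n)},\dots,\xi_{q_\ell(n)}),\qquad \Pi_N=X_N\cdots X_1.
\]

\begin{assumption}\label{ass}
(i) $E\|X_1\|^\alpha<\infty$ for some $\alpha>0$.

(ii) For every $\sigma>0$, the inequalities $q_{i+1}(n)\ge q_i(n+\lfloor\sigma\ln n\rfloor)$,
$1\le i<\ell$, hold for all sufficiently large $n$.
\end{assumption}

\begin{theorem}\label{main}
Under Assumption \ref{ass}, almost surely
\begin{equation}\label{limit}
\lim_{N\to\infty}\frac1N\ln s_i(\Pi_N)=\gamma_i,\qquad i=1,\dots,d,
\end{equation}
where the $\gamma_i$ are the Lyapunov exponents of a sequence of independent copies of $X_1$.
\end{theorem}

This is Theorem 2.2 of \cite{KS} with the hypothesis of strong irreducibility removed. The removal
is useful even for the original statement, because the reduction to $i=1$ in \cite{KS} needs that
hypothesis for exterior powers, where it can fail. For example, $Sp_4(\R)$ is strongly irreducible
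on $\R^4$ but fixes a nonzero element of $\wedge^2\R^4$.

Theorem \ref{main} is proved in Section \ref{sec3}. The probabilistic input is the following fact
about ordinary i.i.d.\ products.

\begin{lemma}\label{ld}
Let $Y_1,Y_2,\dots\in SL_d(\R)$ be i.i.d.\ with $E\|Y_1\|^\alpha<\infty$ for some $\alpha>0$. For
every $\ve>0$ there are $C,\kappa>0$ such that for all $n\ge1$,
\begin{equation}\label{ldbound}
P\Big\{\max_i\big|\tfrac1n\ln s_i(H_n)-\gamma_i\big|>\ve\Big\}\le Ce^{-\kappa n}.
\end{equation}
\end{lemma}

We claim no novelty for this lemma. Such bounds go back to Le Page \cite{LP} (see also \cite{BQ}),
and Barrientos and Malicet \cite{BM} have a sharper one for the norm, without irreducibility, when
$\gamma_1>\gamma_2$. Section \ref{sec4} contains a direct proof.

\subsection{Markov case}

Let $\xi_0,\xi_1,\dots$ now be a Markov chain on a Polish space $\cE$, with $n$-step transition
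probabilities $P(n,x,\cdot)$ and with law $P_x$ when $\xi_0=x$. Suppose that it is uniformly
ergodic: there are an invariant probability $\nu$ and constants $R,\rho>0$ with
\begin{equation}\label{mix}
\Big|\int f(y)P(n,x,dy)-\int f\,d\nu\Big|\le Re^{-\rho n}\sup|f|
\end{equation}
for all $x$, $n\ge1$ and bounded Borel $f$. Let $F:\cE^\ell\to SL_d(\R)$ be Borel, and define $X_n$
and $\Pi_N$ as before, with $q_i(n)=a_in+b_i$ and integers $1\le a_1<\dots<a_\ell$.

The comparison sequence is $Y_n=F(Z_n)$, where $Z_n$ is the chain on $\cE^\ell$ whose coordinates
move independently, the $i$-th one with kernel $P(a_i,\cdot,\cdot)$. We write $\bP_z,\bE_z$ for its
law and expectation when $Z_0=z$. Started from $\pi=\nu^{\otimes\ell}$ it is stationary and ergodic.

\begin{theorem}\label{markov}
Assume \eqref{mix} and $\sup_z\bE_z\|Y_1\|^\alpha<\infty$ for some $\alpha>0$. Then \eqref{limit}
holds $P_x$-almost surely for every $x\in\cE$, where the $\gamma_i$ are the Lyapunov exponents of
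$(Y_n)$ under $\bP_\pi$.
\end{theorem}

The corresponding Theorem 2.3 of \cite{KS} also assumes quasi-irreducibility and simplicity of the
exponents concerned, and rests on Bougerol's large deviation theorem \cite{Bo}. It is worded for
general $q_i$, but it treats the comparison chain as homogeneous in time. This is why we take the
$q_i$ affine; we make no claim for other $q_i$ in the Markov case. The proof is in Section \ref{sec5}.

\section{Upper and lower bounds}\label{sec3}

We begin with two lemmas of linear algebra. The ratio on the left of \eqref{three} is what
\cite{DK} calls the rift of $\wedge^kA$ and $\wedge^kB$.

\begin{lemma}\label{threepoint}
For all $A,B\in GL_d(\R)$, $0\le k\le d$ and $v\in\R^d$,
\begin{equation}\label{three}
\frac{D_k(BA)}{D_k(B)D_k(A)}\,\|Av\|\le s_{k+1}(A)\|v\|+\frac{\|BAv\|}{s_k(B)}.
\end{equation}
\end{lemma}

\begin{proof}
For $k=0$ and $k=d$ the ratio is $1$ and the inequality is clear. Let $0<k<d$, and normalize $v\neq0$
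so that $u=Av$ is a unit vector. Given a unit $w\in\wedge^k\R^d$, decompose orthogonally
\[
(\wedge^kA)w=u\wedge y_1+y_2,\qquad y_1\in\wedge^{k-1}(u^\perp),\quad y_2\in\wedge^k(u^\perp).
\]
Then $\|y_1\|\le D_k(A)$ and
$\|y_2\|=\|u\wedge y_2\|=\|(\wedge^{k+1}A)(v\wedge w)\|\le D_{k+1}(A)\|v\|$.
Applying $\wedge^kB$ to the decomposition gives
\[
\|{\wedge^k}(BA)w\|\le\|Bu\|\,D_{k-1}(B)D_k(A)+D_k(B)D_{k+1}(A)\|v\|.
\]
Maximize over $w$ and divide by $D_k(B)D_k(A)$.
\end{proof}

\begin{lemma}\label{convex}
Let $0\le k\le d$ and $g_1,\dots,g_J\in GL_d(\R)$. Suppose that $s_k(g_j)\ge1\ge s_{k+1}(g_j)$ for
all $j$, and that
\[
2\|g_jv\|\le\|v\|+\|g_{j+1}g_jv\|\qquad\text{for all }v\in\R^d,\ 1\le j<J.
\]
Then $s_k(g_J\cdots g_1)\ge1\ge s_{k+1}(g_J\cdots g_1)$.
\end{lemma}

\begin{proof}
For every $v$ the sequence $h_j(v)=\|g_j\cdots g_1v\|$, $0\le j\le J$, is convex, where
$h_0(v)=\|v\|$. Since $s_k(g_1)\ge1$, we have $h_1\ge h_0$ on a subspace of dimension $k$, and by
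convexity $h_J\ge h_0$ there. Since $s_{k+1}(g_J)\le1$ and $g_{J-1}\cdots g_1$ is invertible, we have
$h_J\le h_{J-1}$ on a subspace of dimension $d-k$, and by convexity $h_J\le h_0$ there. Both claims
now follow from the minimax characterization of singular values.
\end{proof}

Next we apply these lemmas to blocks. Given $\sigma>0$, put for large $n$
\[
r(n)=\lceil\sigma\ln n\rceil,\qquad n'=n-r(n),\qquad n''=(n')'.
\]
Call an interval $(m,n]$ \emph{$\ve$-regular} if
\[
\big|\ln s_i(X_n\cdots X_{m+1})-(n-m)\gamma_i\big|\le\ve(n-m),\qquad i=1,\dots,d.
\]

\begin{proposition}\label{det}
Let $X_1,X_2,\dots\in GL_d(\R)$ and $\gamma_1\ge\dots\ge\gamma_d$ be arbitrary. Suppose that for
every $\ve>0$ there is $\sigma>0$ such that $(n',n]$ and $(n'',n]$ are $\ve$-regular for all large
$n$. Then \eqref{limit} holds.
\end{proposition}

\begin{proof}
Fix a real $\lambda\notin\{\gamma_1,\dots,\gamma_d\}$, and let $k$ be the number of $i$ with
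$\gamma_i>\lambda$. Take $\ve=\min_i|\gamma_i-\lambda|/(4d+2)$ and the corresponding $\sigma$. For
large $n$, the rescaled block $g(n)=e^{-\lambda r(n)}X_n\cdots X_{n'+1}$ satisfies
\begin{equation}\label{gap}
s_k(g(n))\ge e^{(4d+1)\ve r(n)},\qquad s_{k+1}(g(n))\le e^{-(4d+1)\ve r(n)}.
\end{equation}
Apply Lemma \ref{threepoint} with $A=g(n')$ and $B=g(n)$. The intervals $(n'',n']$, $(n',n]$ and
$(n'',n]$ are $\ve$-regular for large $n$, so the ratio in \eqref{three} is at least
$e^{-2k\ve(n-n'')}\ge e^{-4d\ve r(n)}$. Hence
\[
\|Av\|\le e^{4d\ve r(n)-(4d+1)\ve r(n')}\big(\|v\|+\|BAv\|\big).
\]
The exponential factor tends to $0$, because $r(n')\sim r(n)\to\infty$. So there is $n_0$ such that
for all $n\ge n_0$ we have \eqref{gap} and
\[
2\|g(n')v\|\le\|v\|+\|g(n)g(n')v\|\qquad\text{for all }v\in\R^d.
\]

Given $N\ge n_0$, follow the sequence $N,N',N'',\dots$ down to its first term $m<n_0$. Lemma
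\ref{convex} applies to the product $g(N)g(N')\cdots=e^{-\lambda(N-m)}\Pi_N\Pi_m^{-1}$, taken over
the terms which are at least $n_0$, and gives
\[
s_k(\Pi_N\Pi_m^{-1})\ge e^{\lambda(N-m)}\ge s_{k+1}(\Pi_N\Pi_m^{-1}).
\]
As $m$ takes only finitely many values, multiplication by $\Pi_m$ changes singular values by factors
bounded above and below. Therefore $\liminf\frac1N\ln s_i(\Pi_N)\ge\lambda$ whenever
$\gamma_i>\lambda$, and $\limsup\frac1N\ln s_i(\Pi_N)\le\lambda$ whenever $\gamma_i<\lambda$. Let
$\lambda$ tend to $\gamma_i$ from either side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $\ve>0$, take $C,\kappa$ from Lemma \ref{ld} and put $\sigma=2/\kappa$. For large $n$ we have
$n\le n''+\lfloor3\sigma\ln n''\rfloor$, so Assumption \ref{ass}(ii) gives $q_i(n)\le q_{i+1}(n'')$
for $i<\ell$. The indices $q_i(j)$ with $1\le i\le\ell$ and $n''<j\le n$ are then all distinct, and
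the corresponding $X_j$ are independent copies of $X_1$. Thus
\begin{equation}\label{summable}
P\{(m,n]\text{ is not $\ve$-regular}\}\le Ce^{-\kappa r(n)}\le Cn^{-2},\qquad m\in\{n',n''\}.
\end{equation}
By the Borel--Cantelli lemma, applied for $\ve=1,\frac12,\frac13,\dots$, the hypothesis of
Proposition \ref{det} holds almost surely.
\end{proof}

\section{Large deviations}\label{sec4}

In this section we prove Lemma \ref{ld}. We find a quotient space on which all vectors grow at the
top rate, and apply Chernoff's bound there. The subspace $L$ below is that of Furstenberg and Kifer
\cite{FKi} and Hennion \cite{He}; its relation to the Oseledets filtration is also used in \cite{AS}.

The sequences $(\wedge^kY_n)$ satisfy the hypotheses of the lemma, and $s_k=D_k/D_{k-1}$. So it is
enough to bound the deviations of $\frac1n\ln\|H_n\|$ from $\gamma=\gamma_1$. Put
$K_n=d\sum_{j\le n}\ln\|Y_j\|$. Since $\|g^{\pm1}\|\le\|g\|^d$ on $SL_d(\R)$, we have
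$\|H_n^{\pm1}\|\le e^{K_n}$. The moment assumption gives
\begin{equation}\label{moments}
Ee^{\alpha K_n/d}<\infty,\qquad\sup_nE(K_n/n)^2<\infty.
\end{equation}

\medskip\noindent\emph{Step 1: slow vectors.}
Consider the random subspace
\[
S=\{v:\limsup\tfrac1n\ln\|H_nv\|<\gamma\}.
\]
By \eqref{basis} it is almost surely spanned by $e_{p+1},\dots,e_d$, where $p\ge1$ is the
multiplicity of $\gamma$. As $\sum_i\gamma_i=0$, Hadamard's inequality shows that $H_n$ multiplies
volume in $S$ by at most $e^{-np\gamma+o(n)}$. Since $\det H_n=1$, the induced map
$\R^d/S\to\R^d/H_nS$ multiplies volume by at least $e^{np\gamma+o(n)}$. Each of its $p$ singular
values is at most $\|H_n\|=e^{n\gamma+o(n)}$, so all of them are $e^{n\gamma+o(n)}$. Thus almost
surely, uniformly in $v$,
\begin{equation}\label{quotient}
\dist(H_nv,H_nS)\ge e^{n\gamma+o(n)}\dist(v,S).
\end{equation}

Let $L$ be the kernel of the quadratic form $Q(v)=E\dist(v,S)^2$, that is, the space of vectors
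which lie in $S$ almost surely. Then $L\subset S$ almost surely, so $L\ne\R^d$. Write
$|v|=\dist(v,L)$, and let $c$ be the least positive eigenvalue of $Q$. From
$c|v|^2\le Q(v)\le|v|^2P\{v\notin S\}$ we get
\begin{equation}\label{escape}
P\{v\notin S\}\ge c\qquad\text{for all }v\notin L.
\end{equation}
The space $H_nS$ is built from $Y_{n+1},Y_{n+2},\dots$ exactly as $S$ is built from $Y_1,Y_2,\dots$.
Hence it is a copy of $S$ independent of $Y_1,\dots,Y_n$. This has two consequences. First,
$H_nL\subset H_nS$ forces $H_nL=L$ almost surely, so that
\begin{equation}\label{sandwich}
e^{-K_n}|v|\le|H_nv|\le\|H_n\|\,|v|\le e^{K_n}|v|.
\end{equation}
Second, for $v\notin L$ we may apply \eqref{escape} to $H_nv$ and obtain
$P\{v\notin S\mid Y_1,\dots,Y_n\}\ge c$. By L\'evy's zero--one law these conditional probabilities
tend to the indicator of $\{v\notin S\}$. Therefore
\begin{equation}\label{avoid}
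P\{v\notin S\}=1\qquad\text{for all }v\notin L.
\end{equation}

\medskip\noindent\emph{Step 2: mean growth.} We claim that
\begin{equation}\label{drift}
f_n^+:=\frac1nE\ln\|H_n\|\to\gamma,\qquad f_n^-:=\frac1n\inf_{|v|=1}E\ln|H_nv|\to\gamma.
\end{equation}
The first limit is part of \eqref{exponents}, and $f_n^-\le f_n^+$. If the second limit failed, then
along a subsequence we would have unit vectors $v_n\to v$ in $L^\perp$ with
$\limsup\frac1nE\ln|H_nv_n|<\gamma$. By \eqref{avoid}, $\dist(v_n,S)\to\dist(v,S)>0$ almost surely.
Since $L\subset H_nS$, inequality \eqref{quotient} gives $\liminf\frac1n\ln|H_nv_n|\ge\gamma$ almost
surely. These variables are uniformly integrable by \eqref{moments} and \eqref{sandwich}, so Fatou's
lemma gives a contradiction.

\medskip\noindent\emph{Step 3: Chernoff's bound.} For $0<t\le\alpha/d$ set
\[
M_n^+=e^{-tn(\gamma+\ve)}E\|H_n\|^t,\qquad M_n^-=e^{tn(\gamma-\ve)}\sup_{|v|=1}E|H_nv|^{-t}.
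\]
Both sequences are finite, and they are submultiplicative by independence. Fix $m$ with
$|f_m^\pm-\gamma|\le\ve/2$. The inequality $e^x\le1+x+x^2e^{|x|}$, together with \eqref{moments} and
\eqref{sandwich}, gives $M_m^\pm\le1-tm\ve/2+O(t^2)$ as $t\to0$. Choose $t$ so that $M_m^\pm<1$.
Then $M_n^\pm$ decay exponentially in $n$. By Markov's inequality and \eqref{sandwich},
\[
P\{|\tfrac1n\ln\|H_n\|-\gamma|>\ve\}\le M_n^++M_n^-,
\]
which proves Lemma \ref{ld}.\qed

\section{Products with Markov dependence}\label{sec5}

Proposition \ref{det} is deterministic, so to prove Theorem \ref{markov} we only need a substitute
for \eqref{summable}. We first check that \eqref{ldbound} holds for $Y_n=F(Z_n)$ under $\bP_\pi$, by
letting the objects of Section \ref{sec4} depend on the initial state. Again it suffices to treat the
norm. The bounds \eqref{moments} hold under $\bP_z$ uniformly in $z$. Integrating one coordinate at a
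time shows that $(Z_n)$ satisfies \eqref{mix} with $\pi$ and $\ell R$ in place of $\nu$ and $R$.

In Step 1, inequality \eqref{quotient} holds $\bP_z$-almost surely for $\pi$-almost every $z$. Let
$L_z$ be the kernel of $Q_z(v)=\bE_z\dist(v,S)^2$, and put $|v|_z=\dist(v,L_z)$. Given
$Z_0,\dots,Z_n$, the space $H_nS$ has the law of $S$ under $\bP_{Z_n}$, and so
$H_nL_z\subset L_{Z_n}$ holds $\bP_z$-almost surely. Hence the chain never leaves the nonempty Borel
set $U$ on which $\dim L_z$ is maximal, and $\pi(U)=1$ by \eqref{mix}. From now on let $z\in U$. Then
$L_z\ne\R^d$, since this is true for $\pi$-almost every $z$. Also $H_nL_z=L_{Z_n}$, so
\eqref{sandwich} holds with $|v|_z$ and $|H_nv|_{Z_n}$. If $c(z)$ is the least positive eigenvalue of
$Q_z$ and $v\notin L_z$, then
\[
\bP_z\{v\notin S\mid Z_1,\dots,Z_n\}\ge c(Z_n).
\]
By L\'evy's law, $c(Z_n)\to0$ almost surely on $\{v\in S\}$. Thus for every $\eta>0$,
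\[
\bP_z\{v\in S\}\le\lim_{n\to\infty}\bP_z\{c(Z_n)<\eta\}=\pi\{c<\eta\}.
\]
Letting $\eta\to0$ gives the analogue of \eqref{avoid}.

Step 2 now shows that the functions
\[
f_n^+(z)=\frac1n\bE_z\ln\|H_n\|,\qquad f_n^-(z)=\frac1n\inf_{|v|_z=1}\bE_z\ln|H_nv|_{Z_n}
\]
tend to $\gamma$ for $\pi$-almost every $z$. They are Borel (the infimum may be taken over normalized
rational vectors) and bounded in absolute value by a constant $C_0$, so
$\int f_n^\pm\,d\pi\to\gamma$. The Markov property at time $b$ gives
\[
n\bE_zf_n^-(Z_b)-C_0b\le(n+b)f_{n+b}^-(z)\le(n+b)f_{n+b}^+(z)\le n\bE_zf_n^+(Z_b)+C_0b,
\]
and $|\bE_zf_n^\pm(Z_b)-\int f_n^\pm\,d\pi|\le C_0\ell Re^{-\rho b}$. Letting $n\to\infty$ and then
$b\to\infty$, we see that $f_n^\pm\to\gamma$ uniformly on $U$. Step 3 then applies, with a supremum
over $z\in U$ added to the definitions of $M_n^\pm$ and the Markov property in place of independence.
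This proves \eqref{ldbound} under $\bP_\pi$.

Finally, take $\sigma=2/\kappa$ and $m\in\{n',n''\}$. Since $n-m=O(\ln n)$, for large $n$ the $\ell$
groups of times $\{q_i(j):m<j\le n\}$ are separated from each other, and from $0$, by gaps of length
at least $n/2$. Apply the Markov property and \eqref{mix} across each gap, starting with the last.
Each application replaces one group by an independent stationary copy, and changes the probability of
any event by at most $Re^{-\rho n/2}$. After all $\ell$ replacements, $(X_{m+1},\dots,X_n)$ has the
law of $(Y_1,\dots,Y_{n-m})$ under $\bP_\pi$. Therefore
\[
P_x\{(m,n]\text{ is not $\ve$-regular}\}\le Cn^{-2}+\ell Re^{-\rho n/2}.
\]
The Borel--Cantelli lemma and Proposition \ref{det} complete the proof of Theorem \ref{markov}.\qed

\begin{remark}
The proof of Theorem \ref{main} uses the form of $X_n$ only to get independence within blocks. It
applies to any identically distributed sequence in $SL_d(\R)$ which satisfies Assumption \ref{ass}(i)
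and for which $X_n,\dots,X_{n+\lfloor\sigma\ln n\rfloor}$ are independent for every $\sigma>0$ and all
$n\ge n_0(\sigma)$. The dependence at longer distances may be arbitrary.
\end{remark}

\end{document}
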